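\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Turning Around to Hear the Shape of a Room}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Suppose that a vehicle with four non-coplanar microphones drives on the floor of a room and listens to the echoes of a sound from a fixed loudspeaker. Boutin and Kemper showed that in almost all positions it reconstructs the walls correctly, unless the room contains an ``unlucky stack of mirror points.'' Their proof rests on Gr\"obner basis computations. We give a short proof that uses only linear algebra and needs neither a computer nor a case distinction.

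  The idea is to translate the vehicle, first with its given heading and then with the opposite one, and to compare a single quadratic term. This also proves their theorems on hovering drones and on two-dimensional scenes.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about locating the walls of a room from the echoes of one short sound. Each echo behaves as if it came from a \emph{mirror point}, the image of the loudspeaker under reflection in a wall. Its travel time therefore tells a microphone how far away some mirror point is, but not which one. With four microphones, one can try all ways of selecting one distance per microphone and keep the selections that fit a common point. This finds every wall that all four microphones hear. However, distances belonging to different walls may fit a common point by coincidence, and then a \emph{ghost wall} is reported.

Boutin and Kemper~\cite{BK:ground} studied this problem for microphones on a ground-based vehicle and a loudspeaker fixed in the room. Their main theorem (Theorem~\ref{tMain} below) says that almost all vehicle positions are free of ghost walls, provided that the room avoids one explicit and rare configuration. To prove it, they bring the data into a normal form, encode the problem by polynomials in $22$ indeterminates, and verify an inclusion of ideals in each of four cases with the computer algebra system MAGMA. Further computer runs give the corresponding results for a hovering drone (Theorem~\ref{tHover}) and for a two-dimensional scene (Theorem~\ref{tPlane}).

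We prove all three theorems by hand and under their original hypotheses. The argument for the first goes as follows. Suppose that the echoes from four given walls fit a common point~$\ve g$ wherever the vehicle stands. When the vehicle is translated by~$\ve t$, the point~$\ve g$ is displaced by a linear function $B\ve t$, and the distance equations force $\norm{B\ve t}^2 = 2\ip{B\ve t}{\ve t}$. After the vehicle has turned around, they force $\norm{B\ve t}^2 = -2\ip{B\ve t}{\ve t}$. So $\ve g$ does not move at all. It follows at once that $\ve g$ is a true mirror point or that we are in the exceptional configuration.

We keep the model of~\cite{BK:ground}. A room consists of finitely many flat walls, sound travels along rays, only first-order echoes are recorded, and their travel times are known exactly. A statement holds for \emph{almost all} vehicle positions if the exceptions lie in a subvariety of lower dimension. Like~\cite{BK:ground}, we do not treat a ground-based vehicle that carries its own loudspeaker in a three-dimensional scene.

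\section{Related work}

Mirror points come from the image method of Allen and Berkley~\cite{AB}. Dokmani\'c et al.~\cite{DPWLV} matched echoes by means of Euclidean distance matrices, and proved that this succeeds for almost all placements of independently positioned microphones. Boutin and Kemper treated a rigid array of four microphones, first with six degrees of freedom~\cite{BK:drone} and then with three or four~\cite{BK:ground}. They later considered unknown emission times~\cite{BK:multi} and the tracking of the vehicle's path~\cite{BK:path}. The results that exclude ghost walls in~\cite{BK:drone,BK:ground,BK:multi} all rely on computational commutative algebra, and we know of no earlier proof of Theorem~\ref{tMain} that avoids it.

The three theorems below and the notion of an unlucky stack are due to Boutin and Kemper~\cite{BK:ground}, and the detection algorithm comes from~\cite{BK:drone}. We also follow~\cite{BK:ground} in the count of codimensions and in the reduction to quadruples of walls whose matching polynomial vanishes identically. Both steps are proved again here. Solving the linear part of a system of distance equations and substituting the solution back is a standard device in multilateration; see Bancroft~\cite{Bancroft} and~\cite[Section~1]{BK:multi}. Our contribution is to apply this device to a translating vehicle with two opposite headings, which replaces the normal form and all the machine computations in~\cite{BK:ground}.

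\section{Mirror points and unlucky stacks}

A wall with mirror point~$\ve s$ lies in the plane that bisects the segment from the loudspeaker to~$\ve s$ at right angles. We therefore describe walls by their mirror points, so that an arrangement of $n$ walls is a point of $\RR^{3n}$. Let $H \subset \RR^3$ be the $x$-$y$-plane, which we regard as horizontal, and put $\ve e := (0,0,1)$. We write $\ve m_1,\ldots,\ve m_4$ for the microphone positions and $z_i := \ip{\ve m_i}{\ve e}$ for their heights. The differences $z_j - z_i$ are not changed by translations or by rotations about a vertical axis.

\begin{defi}[{\cite[Section~2]{BK:ground}}] \label{dStack}
  Points $\ve s_1,\ldots,\ve s_4 \in \RR^3$, not necessarily distinct, form an \emph{unlucky stack} if
  \begin{equation} \label{eqStack}
    \ve s_j - \ve s_i = 2(z_j - z_i)\,\ve e \qquad \text{for all } i,j.
  \end{equation}
  The microphones are \emph{deceived by an unlucky stack of mirror points} if the room has four walls, not necessarily distinct, whose mirror points satisfy~\eqref{eqStack}.
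\end{defi}

Equivalently, there is a single point~$\ve g$ such that each $\ve s_i$ is the reflection of~$\ve g$ in the horizontal plane through~$\ve m_i$. The $i$th microphone then cannot distinguish $\ve s_i$ from~$\ve g$, however the vehicle moves on the ground. This is why such stacks have to be excluded.

\section{Ground-based vehicles and hovering drones}

We begin with the test by which echoes are matched. The Cayley-Menger matrix of a list of points is the matrix of their squared distances, bordered by a row and a column of ones that meet in a zero. We use the classical fact that its determinant vanishes if and only if the points are affinely dependent (see~\cite[Chapter~IV]{Blumenthal}). With $D_{i,j} := \norm{\ve m_i - \ve m_j}^2$, set
\[
  f_D(u_1,\ldots,u_4) := \det
  \begin{pmatrix}
    0 & u_1 & \cdots & u_4 & 1 \\
    u_1 & D_{1,1} & \cdots & D_{1,4} & 1 \\
    \vdots & \vdots & & \vdots & \vdots \\
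    u_4 & D_{4,1} & \cdots & D_{4,4} & 1 \\
    1 & 1 & \cdots & 1 & 0
  \end{pmatrix}.
\]
This polynomial is the same for all vehicle positions. Its meaning is given by the following standard lemma.

\begin{lemma} \label{lCM}
  Let $\ve m_1,\ldots,\ve m_4$ be non-coplanar and $u_1,\ldots,u_4 \in \RR$. Then $f_D(u_1,\ldots,u_4) = 0$ if and only if there is a point $\ve g \in \RR^3$ with $\norm{\ve g - \ve m_i}^2 = u_i$ for all~$i$. Such a point is unique.
\end{lemma}

\begin{proof}
  Exactly one affine function on $\RR^3$ takes the value $u_i - \norm{\ve m_i}^2$ at each~$\ve m_i$. Writing it as $\ve x \mapsto \norm{\ve g}^2 + \delta - 2\ip{\ve g}{\ve x}$, we see that exactly one pair $(\ve g,\delta) \in \RR^3 \times \RR$ satisfies $u_i = \norm{\ve g - \ve m_i}^2 + \delta$ for all~$i$. In the matrix above, subtract $\delta$ times the last row from the first row, and then do the same with the columns. The result is the singular Cayley-Menger matrix of $\ve g,\ve m_1,\ldots,\ve m_4$, except that its upper left entry is $-2\delta$ instead of~$0$. Hence $f_D(u_1,\ldots,u_4) = -2\delta C$, where $C \ne 0$ is the Cayley-Menger determinant of the~$\ve m_i$. So $f_D$ vanishes precisely when $\delta = 0$.
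\end{proof}

The wall detection algorithm of~\cite{BK:drone,BK:ground} runs through all tuples $(d_1,\ldots,d_4)$ in which $d_i$ is the squared distance travelled by some echo heard at the $i$th microphone. Whenever $f_D(d_1,\ldots,d_4) = 0$, it outputs the wall whose mirror point is the point~$\ve g$ of Lemma~\ref{lCM}. In particular, it finds every wall heard by all four microphones. A vehicle position is called \emph{good} if no ghost wall is output, that is, if each such~$\ve g$ is the mirror point of a wall in the room.

\begin{theorem}[Ground-based vehicle, fixed loudspeaker~\cite{BK:ground}] \label{tMain}
  Consider a three-dimensional room with $n$ walls and a fixed loudspeaker, and a ground-based vehicle with four non-coplanar microphones. Unless the microphones are deceived by an unlucky stack of mirror points, almost all positions of the vehicle are good.

  Furthermore, let $l \in \{2,3,4\}$ be the number of different heights of the microphones. Then the wall arrangements with an unlucky stack lie in a subvariety of $\RR^{3n}$ of codimension $3(l-1)$.
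\end{theorem}

An example shows why the proof has to turn the vehicle. Take the mirror points $\ve s_i = 2\ve m_i$, which do not form a stack, and translate the vehicle by~$\ve t$. The microphone at $\ve m_i + \ve t$ is then as far from~$2\ve t$ as from~$\ve s_i$. So these four distances pass the test for every~$\ve t$, and they produce a ghost that moves twice as fast as the vehicle. We will see that no moving ghost can persist for two opposite headings.

\begin{proof}[Proof of Theorem~\ref{tMain}]
  We start with the codimension. Number the microphones so that $z_1,\ldots,z_l$ are distinct. In an unlucky stack, $\ve s_1,\ldots,\ve s_l$ then belong to $l$ different walls and satisfy $\ve s_j = \ve s_1 + 2(z_j - z_1)\ve e$ for $j = 2,\ldots,l$. For each of the finitely many ordered choices of $l$ walls, these equations define an affine subspace of codimension $3(l-1)$. The union of these subspaces is the required subvariety.

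  For the main assertion, let $I$ be the identity map and let $\rho(x,y,z) := (-x,-y,z)$ be the half-turn about the $z$-axis. Everything rests on the following statement.

  \begin{claim}
    Let $\ve m_1,\ldots,\ve m_4 \in \RR^3$ be non-coplanar and let $\ve s_1,\ldots,\ve s_4 \in \RR^3$. Suppose that for each $R \in \{I,\rho\}$ and each $\ve t \in H$ there is a point $\ve g_R(\ve t)$ with
    \begin{equation} \label{eqFit}
      \norm{\ve g_R(\ve t) - (R\ve m_i + \ve t)} = \norm{\ve s_i - (R\ve m_i + \ve t)} \qquad (i = 1,\ldots,4).
    \end{equation}
    Then $\ve g := \ve g_I(\ve 0)$ is one of the~$\ve s_i$, or the $\ve s_i$ form an unlucky stack.
  \end{claim}

  Let us first deduce the theorem. The vehicle positions form the group $G$ generated by the rotations about the $z$-axis and the horizontal translations. As a variety, $G$ is the product of a circle and a plane, so it is irreducible of dimension~$3$. In position $\varphi \in G$ the microphones are at $\varphi(\ve m_i^\ini)$, where the $\ve m_i^\ini$ are their initial positions. Each quadruple $S = (\ve s_1,\ldots,\ve s_4)$ of mirror points of the room gives a polynomial function
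  \[
    F_S(\varphi) := f_D\bigl(\norm{\ve s_1 - \varphi(\ve m_1^\ini)}^2,\ldots,\norm{\ve s_4 - \varphi(\ve m_4^\ini)}^2\bigr)
  \]
  on~$G$. Let $Z$ be the union of the zero sets of those $F_S$ that do not vanish identically. This is a finite union of proper subvarieties of~$G$, so $\dim Z \le 2$.

  We show that every $\varphi \notin Z$ is good. Put $\ve m_i := \varphi(\ve m_i^\ini)$ and suppose that the algorithm outputs the wall with mirror point~$\ve g$. The four echoes it used come from some quadruple~$S$ with $F_S(\varphi) = 0$. Since $\varphi \notin Z$, the function $F_S$ vanishes on all of~$G$. In particular, it vanishes at the positions that put the microphones at $R\ve m_i + \ve t$, for $R \in \{I,\rho\}$ and $\ve t \in H$. Lemma~\ref{lCM} now provides points $\ve g_R(\ve t)$ satisfying~\eqref{eqFit}, with $\ve g_I(\ve 0) = \ve g$. As there is no unlucky stack, the claim shows that $\ve g$ is one of the~$\ve s_i$. So the wall is not a ghost.

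  It remains to prove the claim. Squaring~\eqref{eqFit} and cancelling $\norm{R\ve m_i + \ve t}^2$ gives
  \begin{equation} \label{eqExpand}
    \norm{\ve g_R(\ve t)}^2 - 2\ip{\ve g_R(\ve t)}{R\ve m_i + \ve t} = \norm{\ve s_i}^2 - 2\ip{\ve s_i}{R\ve m_i + \ve t}.
  \end{equation}
  Subtracting the first of these equations from the $i$th, we find that
  \[
    \ip{\ve g_R(\ve t)}{R(\ve m_i - \ve m_1)} - \ip{\ve s_i - \ve s_1}{\ve t}
  \]
  is independent of~$\ve t$. The vectors $\ve m_i - \ve m_1$ with $i = 2,3,4$ form a basis of~$\RR^3$, so the conditions
  \begin{equation} \label{eqB}
    \ip{B\ve t}{\ve m_i - \ve m_1} = \ip{\ve s_i - \ve s_1}{\ve t} \qquad (i = 2,3,4)
  \end{equation}
  define a linear map $B\colon H \to \RR^3$, which does not depend on~$R$. The vectors $\ve g_R(\ve t) - \ve g_R(\ve 0)$ and $RB\ve t$ have the same scalar products with the basis vectors $R(\ve m_i - \ve m_1)$. Therefore
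  \[
    \ve g_R(\ve t) = \ve g_R(\ve 0) + RB\ve t.
  \]
  Insert this into~\eqref{eqExpand}. The right side has degree at most~$1$ in~$\ve t$, so the terms of degree~$2$ on the left must cancel:
  \[
    \norm{B\ve t}^2 = 2\ip{RB\ve t}{\ve t} \qquad (\ve t \in H).
  \]
  But $\ip{\rho B\ve t}{\ve t} = -\ip{B\ve t}{\ve t}$, because $\rho\ve t = -\ve t$. Adding the equations for $R = I$ and $R = \rho$ thus yields $B = 0$.

  Consequently $\ve g_I(\ve t) = \ve g$ for all $\ve t \in H$. By~\eqref{eqFit}, every point of the horizontal plane $\ve m_i + H$ is equally far from $\ve g$ and from~$\ve s_i$. So if $\ve g$ is none of the~$\ve s_i$, then each $\ve s_i$ is the reflection of~$\ve g$ in this plane, that is, $\ve s_i = \ve g + 2(z_i - \ip{\ve g}{\ve e})\,\ve e$. Taking differences gives~\eqref{eqStack}.
\end{proof}

\begin{theorem}[Hovering drone, fixed loudspeaker~\cite{BK:ground}] \label{tHover}
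  Theorem~\ref{tMain} remains true if the vehicle can also move up and down.
\end{theorem}

\begin{proof}
  Enlarge $G$ by the vertical translations. It is then irreducible of dimension~$4$, so $\dim Z \le 3$. The rest of the proof is unchanged.
\end{proof}

\section{Scenes in two dimensions}

Finally, let the walls, the microphones and the loudspeaker all lie in the plane of motion, which we identify with~$\RR^2$. Lemma~\ref{lCM}, its proof and the algorithm carry over to three non-collinear microphones. Here the loudspeaker may also travel with the vehicle.

\begin{theorem}[Two-dimensional scene~\cite{BK:ground}] \label{tPlane}
  Consider a vehicle with three non-collinear microphones in a two-dimensional scene with finitely many walls. Whether the loudspeaker is fixed in the scene or mounted on the vehicle, almost all positions of the vehicle are good.
\end{theorem}

\begin{proof}
  In both cases the mirror points depend polynomially on the vehicle position, so we can form the set $Z$ as before, now from triples of walls. Consider a triple whose polynomial vanishes identically, so that its three distances fit a common point~$\ve g$ in every position. It suffices to show that its three mirror points always coincide, since $\ve g$ then equals this mirror point.

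  The derivation of $B = 0$ from~\eqref{eqFit} is valid in~$\RR^2$, with three microphones, $\rho = -I$, and any linear subspace $H \subseteq \RR^2$. By~\eqref{eqB}, it shows that
  \begin{equation} \label{eqPerp}
    \ve s_i - \ve s_1 \perp H \qquad (i = 2,3).
  \end{equation}
  For a fixed loudspeaker we take $H = \RR^2$ and are done.

  For a mounted loudspeaker, put the origin at its initial position, and let the $\ve m_i$ be the initial microphone positions. Let the $i$th wall lie on the line $\ip{\ve n_i}{\ve x} = a_i$, where $\norm{\ve n_i} = 1$. In the position $\ve x \mapsto R\ve x + \ve t$, its mirror point is $\ve t + 2h_i\ve n_i$ with $h_i := a_i - \ip{\ve n_i}{\ve t}$. For $R = I$, write $\ve g = \ve t + 2\ve y$. The distance equations become
  \[
    \norm{\ve y}^2 - \ip{\ve y}{\ve m_i} = h_i^2 - h_i\ip{\ve n_i}{\ve m_i} \qquad (i = 1,2,3).
  \]
  Their differences show that $\ve y$ is a polynomial function of~$\ve t$. Its degree is at most~$1$, since otherwise the left side would have degree at least~$4$. Hence the quadratic part of the left side is the same for all~$i$, and so is that of the right side, which is $\ip{\ve n_i}{\ve t}^2$. The walls are therefore parallel, and we may assume that all $\ve n_i$ equal one vector~$\ve n$.

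  Now let $R = \pm I$ and $\ve t \in H := \RR\ve n$. The mirror points are $2a_i\ve n - \ve t$. Shifting all points by~$\ve t$, we obtain the fixed points $\ve s_i := 2a_i\ve n$ and microphones at $R\ve m_i + 2\ve t$, with distances that still fit a common point. So~\eqref{eqPerp} applies and gives $a_1 = a_2 = a_3$. Thus the three walls lie on one line and always have the same mirror point.
\end{proof}

\end{document}
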